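\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Exact Simulation for Multivariate It\^o Diffusions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Blanchet and Zhang
that a multivariate diffusion can be sampled exactly at a fixed time. The
original argument rests on rough path estimates, a multilevel density
estimator and Bernoulli factories. We use none of these. Instead, the Euler
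scheme serves to compute, deterministically, step functions that lie below the
target density and whose integrals tend to one. This writes the density as a
countable mixture of uniform distributions on cubes. The argument needs only
locally Lipschitz coefficients and no lower bound on the density.
\end{abstract}

\section{Introduction}

Let $W(\cdot)$ be a $d'$-dimensional Brownian motion, and let $X(\cdot)$ solve
the It\^o stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=x_0,
\end{equation}
with $\mu:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$. An exact
simulation algorithm for $X(1)$ is one that stops with probability one and
returns a random vector with the law of $X(1)$. This paper constructs such an
algorithm by elementary means, under the hypotheses of
Section~\ref{sec:sde}.

Beskos and Roberts \cite{BR} solved the problem for a class of one-dimensional
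diffusions by rejection from Brownian motion, and Chen and Huang \cite{CH}
relaxed their boundedness assumptions. That approach needs a change of
variables which makes $\sigma$ constant and $\mu$ a gradient. For $d>1$ there
is usually none.

The first general multivariate result is due to Blanchet and Zhang \cite{BZ}.
Their main theorem says that $X(1)$ can be simulated exactly if $\mu$ is $C^1$,
$\sigma$ is $C^3$, a strong solution exists, and $X(1)$ has a density that is
locally Lipschitz and locally bounded away from zero, with known constants.
Their proof starts from the tolerance-enforced simulation of Blanchet, Chen and
Dong \cite{BCD}, which relies on rough paths. It then builds a signed
multilevel estimator of the density, makes it nonnegative by a stopped random
walk and a Bernoulli factory, and conditions on an auxiliary variable, sampled
by a second factory, to make it bounded.

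Recently Blanchet, Jin and Liu \cite{BJL} obtained a sampler with finite
expected cost, using randomized parametrix expansions and a recursive
construction of acceptance coins. They assume that the coefficients and their
first derivatives are globally bounded and that $\sigma$ is uniformly elliptic.
Their result therefore does not contain the theorem of \cite{BZ}, which allows
unbounded and degenerate coefficients.

We prove the theorem of \cite{BZ} in full, under weaker hypotheses, without
ever simulating a path. The Euler scheme with rounded increments has a discrete
law, which can be computed. A Gronwall estimate turns this law into lower
bounds for the probability that $X(1)$ lies in a small cube, and the Lipschitz
condition turns these into pointwise lower bounds for the density. Because a
density has total mass one, lower bounds alone are enough to sample from it.
The only tools are It\^o's isometry and the inequalities of Doob and Gronwall.
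As in \cite{BZ}, the conclusion is almost sure termination, with no bound on
the expected running time.

The ingredients have precedents. The closest is the work of Devroye, Fill and
Neininger \cite{DFN} on the Quicksort limit law; see also \cite{Dev01,DN}. They
approximate a density deterministically from a computable discrete law and a
Lipschitz bound, and we borrow this idea. They then apply rejection, which
needs an integrable upper bound on the density. No such bound is supplied here,
so we use the classical composition method \cite{Dev86} instead. Computability
of solutions of SDEs is studied by Collins \cite{Col}, and stopping the Euler
scheme to handle locally Lipschitz coefficients is a standard device
\cite{HMS}. Our contribution is to show that these ideas together suffice for
the theorem.

Section~\ref{sec:mix} shows how to sample from any density that can be
approximated from below. Section~\ref{sec:sde} states the theorem and
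constructs the approximations for \eqref{eq:sde}.
Section~\ref{sec:conclusion} comments on the cost.

\section{Exact Simulation from Lower Bounds on a Density}\label{sec:mix}

As in \cite{BZ}, algorithms operate exactly on real numbers and can draw
independent uniform random variables. A \emph{dyadic cube} is a set
$2^{-j}(z+[0,1)^d)$ with $j\ge0$ an integer and $z\in\mathbb{Z}^d$. A
\emph{step function} is a finite linear combination of indicators of dyadic
cubes, stored as a list of cubes and values. Integrals, maxima and differences
of step functions take finitely many operations, after passing to a common
grid.

\begin{lemma}\label{lem:mix}
Let $p$ be a probability density on $\R^d$. Suppose that a deterministic
procedure computes step functions $g_1,g_2,\dots$ such that
\begin{equation}\label{eq:minorant}
0\le g_n\le p\quad\text{for all }n,\qquad\lim_{n\to\infty}\int g_n=1.
\end{equation}
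Then Algorithm~\ref{alg:mix} stops with probability one, and its output has
density $p$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Exact Simulation from Lower Bounds}\label{alg:mix}
\begin{algorithmic}[1]
\State Draw $U\sim\mathrm{Unif}(0,1)$. Set $n\gets0$ and $f_0\gets0$.
\Repeat
\State Set $n\gets n+1$, compute $g_n$, and set $f_n\gets\max(f_{n-1},g_n)$.
\Until{$\int f_n>U$.}
\State Write $f_n-f_{n-1}=\sum_j c_j\mathbf{1}_{Q_j}$ with disjoint dyadic
cubes $Q_j$.
\State Draw an index $j$ with probability proportional to
$c_j\operatorname{vol}(Q_j)$.
\State \textbf{Output} a uniform point of $Q_j$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
The functions $f_n=\max(g_1,\dots,g_n)$ increase to a limit $f\le p$, and
\eqref{eq:minorant} gives $\int f_n\uparrow1$. Hence the loop ends almost
surely. Also $\int f=1$, so $f=p$ almost everywhere. The loop ends at stage $n$
with probability $\int(f_n-f_{n-1})$, and in that case the output has density
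proportional to $f_n-f_{n-1}$. The output therefore has density
$\sum_{n\ge1}(f_n-f_{n-1})=f$.
\end{proof}

\section{Exact Simulation for SDEs with Locally Lipschitz Coefficients}
\label{sec:sde}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of
a matrix. The algorithm may evaluate $\mu$ and $\sigma$ at any point, and may
use the constants in the following two hypotheses. It has no other access to
the density.

\begin{assumption}\label{ass:coef}
The SDE \eqref{eq:sde} has a strong solution on $[0,1]$. For each integer
$R\ge1$ we are given an integer $L_R\ge1$ such that, on the ball
$\{|x|\le R+1\}$, both $\mu$ and $\sigma$ are bounded by $L_R$ and are
Lipschitz with constant $L_R$.
\end{assumption}

\begin{condition}\label{cond:dens}
The vector $X(1)$ has a density $p$. For each integer $R\ge1$ we are given an
integer $C_R\ge1$ such that $p$ is Lipschitz with constant $C_R$ on
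$[-R-1,R+1]^d$.
\end{condition}

Both hypotheses hold in the setting of the main theorem of
\cite[Section~3]{BZ}. Condition~\ref{cond:dens} is the Lipschitz condition
imposed there. The algorithm of \cite{BZ} also takes as input, through
tolerance-enforced simulation, numerical bounds for $\mu$, $\sigma$ and their
derivatives on bounded sets; see \cite[Theorem~2.1 and Section~2.1]{BCD}. The
bounds on the values and first derivatives give $L_R$ by the mean value
inequality. The higher derivatives of $\sigma$ and the lower bound on $p$ are
not needed here. Thus the following result contains the theorem of \cite{BZ}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:coef} and Condition~\ref{cond:dens}, $X(1)$ can be
simulated exactly. Specifically, Algorithm~\ref{alg:mix}, with $g_n$ computed
by Algorithm~\ref{alg:g}, stops with probability one and returns a vector with
the law of $X(1)$.
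\end{theorem}

\begin{algorithm}[ht]
\caption{Computation of the Lower Bound $g_n$}\label{alg:g}
\begin{algorithmic}[1]
\State Let $s$ be the largest power of $1/2$ with $2dC_ns\,(2n)^d\le1/n$.
\State Partition $[-n,n)^d$ into $K=(2n/s)^d$ dyadic cubes of side $s$. Set
$\varepsilon\gets1/(nK)$.
\State Compute the measure $\nu$ of Lemma~\ref{lem:nu} below, for $R=n$ and
this $\varepsilon$.
\State \textbf{Output} the function $g_n$ which vanishes outside $[-n,n)^d$
and, on each cube $Q$, equals
\[
\max\left\{0,\ \frac{\nu(Q)-\varepsilon}{(s+2\varepsilon)^d}-2dC_ns\right\}.
\]
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:mix}, we only have to verify \eqref{eq:minorant}.
Section~\ref{sec:euler} constructs $\nu$, and Section~\ref{sec:lower} carries
out the verification.

\subsection{A Discrete Approximation of the Law}\label{sec:euler}

Fix an integer $R\ge1$ and $\varepsilon\in(0,1]$, and write $L=L_R$. Set
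\begin{equation}\label{eq:N}
N=\Big\lceil\big(48\,d'L^2\,3^{15L^2}\varepsilon^{-3}\big)^2\Big\rceil,
\qquad h=1/N,\qquad t_k=kh.
\end{equation}
For $0\le k<N$, let $\xi_k$ be the increment $\Delta_k=W(t_{k+1})-W(t_k)$ with
each coordinate rounded down to a multiple of $h^2/d'$. Then
$|\xi_k-\Delta_k|\le h^2$. Define an adapted process $Y$ on $[0,1]$, constant
on each interval $[t_k,t_{k+1})$, by
\begin{equation}\label{eq:euler}
Y(0)=x_0,\qquad Y(t_{k+1})=Y(t_k)+\mu(Y(t_k))\,h+\sigma(Y(t_k))\,\xi_k .
\end{equation}
Let $G$ be the event that $|Y(t)|<R$ for all $t\le1$, and let
$X^*=\sup_{t\le1}|X(t)|$.

\begin{lemma}\label{lem:euler}
Outside an event of probability at most $\varepsilon$,
\[
X^*\le R-1\quad\Longrightarrow\quad G\text{ occurs}
\quad\Longrightarrow\quad|X(1)-Y(1)|<\varepsilon .
\]
\end{lemma}

\begin{proof}
With the convention $\inf\emptyset=\infty$, define
\[
\tau=\inf\{t\in[0,1]:|Y(t)|\ge R\text{ or }|X(t)|\ge R+1\},\qquad
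D(t)=\sup_{u\le t\wedge\tau}|X(u)-Y(u)|.
\]
Suppose that $D(1)<\varepsilon$. If $\tau\le1$, then $|X(\tau)-Y(\tau)|<1$, so
either alternative in the definition of $\tau$ gives both $|Y(\tau)|\ge R$ and
$|X(\tau)|>R-1$. In this case all premises in the lemma fail. If $\tau=\infty$,
then $G$ occurs and $|X(1)-Y(1)|\le D(1)<\varepsilon$. By Markov's inequality,
it therefore suffices to prove that $\E D(1)^2\le\varepsilon^3$.

Summing \eqref{eq:euler} and subtracting from \eqref{eq:sde}, we get
\begin{equation}\label{eq:diff}
X(t)-Y(t)=\int_0^t\big(\mu(X)-\mu(Y)\big)\,du
+\int_0^t\big(\sigma(X)-\sigma(Y)\big)\,dW+r(t),
\end{equation}
where, with $k=\lfloor Nt\rfloor$,
\[
r(t)=\mu(Y(t_k))(t-t_k)+\sigma(Y(t_k))\big(W(t)-W(t_k)\big)
+\sum_{j<k}\sigma(Y(t_j))(\Delta_j-\xi_j).
\]
Let $t\le\tau\wedge1$. Every coefficient in $r(t)$ is evaluated strictly before
time $\tau$, unless $t=t_k=\tau$, in which case the first two terms vanish.
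Hence
\[
|r(t)|\le L(2h+\omega),\qquad\text{where}\quad
\omega=\max_{k<N}\ \sup_{t_k\le u\le t_{k+1}}|W(u)-W(t_k)|.
\]
Recall Doob's inequality: $\E\sup_{u\le t}|M(u)|^q\le(q/(q-1))^q\,\E|M(t)|^q$
for a continuous martingale $M$ and $q>1$. With $q=4$ it gives
\[
\E\omega^4\le N(4/3)^4\,d'(d'+2)h^2\le16(d')^2h .
\]
Thus $\E\omega^2\le4d'\sqrt h$, and
$\E(2h+\omega)^2\le8h^2+8d'\sqrt h\le16d'\sqrt h$.

At times $u<\tau$, both processes lie in the ball of radius $R+1$, so the two
integrands in \eqref{eq:diff} have norm at most $\min\{2L,\,LD(u)\}$. The bound
$2L$ shows that $\E D(1)^2<\infty$. Now use the bound $LD(u)$ and the
inequality $|a+b+c|^2\le3(|a|^2+|b|^2+|c|^2)$. Apply Cauchy--Schwarz to the
first integral, and Doob's inequality with $q=2$ and It\^o's isometry to the
second. For $t\le1$ this gives
\[
\E D(t)^2\le3(L^2+4L^2)\int_0^t\E D(u)^2\,du+48\,d'L^2\sqrt h .
\]
By Gronwall's inequality and \eqref{eq:N},
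$\E D(1)^2\le48\,d'L^2e^{15L^2}\sqrt h\le\varepsilon^3$.
\end{proof}

We now replace the random vector $Y(1)$ by a finite table of points and
weights.

\begin{lemma}\label{lem:nu}
Given $R$ and $\varepsilon$, a deterministic procedure computes a finitely
supported measure $\nu$ on $\{|x|<R\}$ such that
\begin{align}
\nu(A)&\le\P\big(\operatorname{dist}(X(1),A)<\varepsilon\big)+\varepsilon
\quad\text{for every Borel set }A,\label{eq:upper}\\
\nu(\R^d)&\ge\P(X^*\le R-1)-2\varepsilon.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
The vector $\xi=(\xi_0,\dots,\xi_{N-1})$ takes values in a lattice, which we
enumerate as $z_1,z_2,\dots$. Each $\pi_i=\P(\xi=z_i)$ is a product of normal
probabilities of explicit bounded intervals, so it can be computed to any
prescribed accuracy. For $m=1,2,\dots$, compute numbers $w_1,\dots,w_m\ge0$
with $\pi_i-m^{-2}\le w_i\le\pi_i$, and stop as soon as
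$w_1+\dots+w_m\ge1-\varepsilon$. This happens for some $m$, because
$\sum_i\pi_i=1$.

For each $i\le m$, run the recursion \eqref{eq:euler} with $\xi=z_i$. If the
resulting path stays in $\{|x|<R\}$, place mass $w_i$ at its endpoint. Let
$\nu$ be the sum of these masses. The weights $w_i$ never exceed the true
probabilities and miss at most $\varepsilon$ in total, so
\[
\P\big(G\cap\{Y(1)\in A\}\big)-\varepsilon\ \le\ \nu(A)\ \le\
\P\big(G\cap\{Y(1)\in A\}\big).
\]
The upper bound and the second implication of Lemma~\ref{lem:euler} give
\eqref{eq:upper}. The lower bound with $A=\R^d$ and the first implication give
\eqref{eq:mass}.
\end{proof}

\subsection{Lower Bounds on the Density}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the notation of Algorithm~\ref{alg:g}. Note that $s\le1$, and that
$\varepsilon\le s/(2n^2)$ because $K\ge2n/s$.

Let $Q$ be a cube of the partition, and let $Q^+$ be the closed cube with the
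same centre and side $s+2\varepsilon\le2s$. Then $Q^+$ contains every point
within distance $\varepsilon$ of $Q$, lies in $[-n-1,n+1]^d$, and has diameter
at most $2ds$. For $x\in Q$, inequality \eqref{eq:upper} and
Condition~\ref{cond:dens} give
\[
\nu(Q)-\varepsilon\le\int_{Q^+}p\le(s+2\varepsilon)^d\big(p(x)+2dC_ns\big).
\]
Hence $0\le g_n\le p$, and in particular $\int g_n\le1$.

Next, the $K$ cubes cover the support of $\nu$. Summing over them and using
\eqref{eq:mass},
\begin{align*}
\int g_n&\ge\frac{\nu(\R^d)-K\varepsilon}{(1+2\varepsilon/s)^d}-2dC_ns\,(2n)^d\\
&\ge\frac{\P(X^*\le n-1)-2\varepsilon-1/n}{(1+2\varepsilon/s)^d}-\frac1n .
\end{align*}
As $n\to\infty$, both $\varepsilon$ and $\varepsilon/s$ tend to zero. Also
$\P(X^*\le n-1)\to1$, because $X$ has continuous paths on $[0,1]$. So
$\int g_n\to1$. This proves \eqref{eq:minorant}, and Lemma~\ref{lem:mix}
completes the proof.
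\end{proof}

\begin{remark}
Any time $t>0$ reduces to time $1$ on replacing $(\mu,\sigma)$ by
$(t\mu,\sqrt t\,\sigma)$. If the hypotheses hold for every starting point and
every time horizon, then the Markov property allows a skeleton
$X(u_1),\dots,X(u_m)$ to be sampled one transition at a time. For bounded,
smooth, uniformly elliptic coefficients, the constants in
Condition~\ref{cond:dens} are discussed in \cite[Appendix~A]{BZ}. The lower
bound on the density derived in that appendix is no longer required.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Exact simulation of $X(1)$ follows from an error bound for the Euler scheme and
the continuity of the density, provided that both come with known constants.
The sampler draws just $d+2$ uniform random variables: one for the stage, one
for the cube, and $d$ for the point. All remaining work is deterministic and
can be reused from one sample to the next. No rate of decay for the tail of
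$X^*$ is needed, because mass that is missed at one stage is recovered at later
ones.

The result is an existence theorem and does not give a practical method. The
number of Euler steps in \eqref{eq:N} is exponential in $L_R^2$, and the number
of lattice points examined in Lemma~\ref{lem:nu} is at least exponential in the
number of steps. We do not claim a finite expected running time, and the
sampler of \cite{BZ} does not have one either. For bounded, uniformly elliptic
coefficients with bounded continuous derivatives, that stronger property is
achieved in \cite{BJL}.

\end{document}
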